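\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\att}{att}

\begin{document}

\title{A short construction of intersection space complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agust\'in and Fern\'andez de Bobadilla proved that the cohomology of an intersection space pair is the hypercohomology of an intersection space complex, and they characterized existence and uniqueness of such complexes in the derived category. We give short proofs of both theorems, for any depth and any perversity. The complex of a pair is built with one mapping cone per stratum, together with a comparison morphism which is checked on open sets only. No sequence of thickened pairs, sheaves of cubical cochains or inverse limits are needed. The gluing lemma used in the construction also gives the classification.
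\end{abstract}

\maketitle

\section{Introduction}

Banagl's intersection spaces \cite{Ban} restore Poincar\'e duality on a singular space by changing the space itself: near a singular stratum, the cone on the link is replaced by the cone on a homology truncation of the link. Twisted link bundles over a single singular stratum are studied in \cite{BaCh}. For projective hypersurfaces with isolated singularities, Banagl, Budur and Maxim \cite{BBM} described intersection space cohomology by means of a perverse sheaf.

Agust\'in and Fern\'andez de Bobadilla \cite{AB} took the theory to arbitrary depth. They defined \emph{intersection space pairs} by successive fibrewise truncations, and \emph{intersection space complexes} by axioms modelled on those of Goresky and MacPherson \cite{GM}. The core of their paper has two parts. The \emph{realization theorem} says that every intersection space pair gives an intersection space complex with the same cohomology \cite[Theorems 5.16 and 5.18]{AB}. The \emph{classification theorem} says when, and in how many ways, such a complex extends across one more stratum \cite[Theorem 7.3]{AB}.

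In \cite[Sections 4 and 5]{AB} the pair is thickened to an infinite sequence of pairs inside a homotopy model of the pseudomanifold. Relative cubical cochains are sheafified on each term, the inverse limit is taken, and explicit chain homotopies show that this limit commutes with cohomology. The later paper \cite{AEB} relies on the same construction, and we know of no other proof in arbitrary depth. The classification is proved in \cite{AB} by a separate argument, with a map in each direction and a comparison of octahedral diagrams.

Here we prove both theorems from one gluing lemma. We use the definitions of \cite{AB} but none of its results. Its sections on mixed Hodge modules, examples and duality are not revisited.

Several ingredients come from earlier work. The formula for an extension as the shifted cone of a retraction is that of \cite{AB}. The gluing formalism is due to Beilinson, Bernstein and Deligne \cite[1.4]{BBD}. The first two parts of our Lemma~\ref{lem:glue} are a known feature of it, which Chen and Le \cite[Theorem A]{CL} establish for any recollement; we include the few lines of proof. Viewing the cochains of an intersection space as a homotopy fibre of the restriction to the truncated link goes back to \cite{Ban}, and related chain level descriptions appear in \cite{Ge} and \cite{SE}. What we add is the induction of Section~\ref{sec:real}, which replaces the limit construction.

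\section{Main results}

We describe the two proofs and indicate where each step is found. Sections~\ref{sec:top} and~\ref{sec:ax} contain the definitions, two elementary lemmas, and the list of textbook facts that we use.

\subsection{Existence and classification}

Let $F$ be a complex on the complement of a closed stratum $S$. Write $i$ and $j$ for the open and closed inclusions, and put $L=j^*i_*F$. Every extension of $F$ across $S$ is given by a morphism $\lambda:L\to C$ of complexes on $S$. Letting the target $C$ be arbitrary makes it immediate to decide when two extensions are isomorphic. The axioms of an intersection space complex then reduce to one condition: $\tau_{\le q}L\to L\to C$ is an isomorphism. This is Lemma~\ref{lem:glue}, and the classification, Theorem~\ref{th:class}, follows by normalizing that isomorphism to be the identity.

\subsection{From pairs of spaces to complexes}

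An intersection space pair maps to the pseudomanifold. The direct image $G$ of its relative constant sheaf has the desired hypercohomology, but in general it is not constructible, since it jumps along the boundaries of the tubes. We correct it one stratum at a time. Given a constructible $F$ with a morphism to $i^*G$, we pull back the gluing morphism of $G$ to obtain a morphism $\lambda$ for $F$.

The inductive hypothesis is that the complex already built computes the cohomology of the pair already built over every \emph{saturated} open set, that is, one which contains each tube fibre that it meets. Applied to a punctured open tube around the next stratum, this identifies the stalks of $\lambda$ with the homology truncation, and so gives the axioms. Applied to saturated sets, it reproduces itself by the five lemma. The result is Theorem~\ref{th:real}.

The complex obtained has all the properties asserted in \cite[Theorems 5.16 and 5.18]{AB}. It takes the place of the inverse limit used there, and we do not compare the two objects.

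\section{The topological construction}
\label{sec:top}

\subsection{Tubes and truncations}

Fix a topological pseudomanifold
\[X=X_d\supset X_{d-2}\supset\dots\supset X_0\supset X_{-1}=\emptyset\]
and a perversity $\bar p$, with complementary perversity $\bar q(k)=k-2-\bar p(k)$. Put $U_r=X\setminus X_{d-r}$ and $S_r=U_{r+1}\setminus U_r$, so that $U_{d+1}=X$. The stratum $S_r$ is a manifold of dimension $d-r$. Each of its points has a neighbourhood of the stratified form $\RR^{d-r}\times c^\circ\Lambda$, where the link $\Lambda$ is a compact pseudomanifold of dimension $r-1$.

Coefficients are rational. As in \cite[Section 5.1]{AB}, spaces are hereditarily paracompact and locally contractible. A pair $Z=(Z^1,Z^2)$, with $Z^2$ closed in $Z^1$, is denoted by one letter, and $H^*(Z)$ is its relative cohomology. Preimages, products and gluings are taken in both members.

If $P\to S$ is a locally trivial fibration of spaces or of pairs, $P_D$ denotes its part over $D\subset S$. Its \emph{fibrewise cone} $cP$ is obtained by gluing $P\times[0,1]$ to $S$ along $P\times\{1\}$. For a pair, the set $S$ of vertices belongs to both members of $cP$, even where a fibre is empty.

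A \emph{conical structure} \cite[Definition 3.5]{AB} provides, for each $r$, an open neighbourhood $T_r$ of $S_r$ in $U_{r+1}$, with closure $N_r$ in $U_{r+1}$ and boundary $B_r=N_r\setminus T_r$, and a retraction $\sigma_r:N_r\to S_r$. We need only two of its properties.
\begin{enumerate}
\item[(C1)] The map $B_r\to S_r$ is locally trivial with compact fibres (the links), $N_r$ is its fibrewise cone, and each ray $\{b\}\times[0,1)$ lies in one stratum.
\item[(C2)] If $k<r$ and $y\in N_k$, then $y\in T_r$ if and only if $\sigma_k(y)\in T_r$. In that case $\sigma_r\sigma_k(y)=\sigma_r(y)$.
\end{enumerate}
Property (C1) comes from items (1) and (2) of that definition. Items (3) and (4) say that $N_k\cap B_r=\sigma_k^{-1}(S_k\cap B_r)$, that $\sigma_r\sigma_k=\sigma_r$ on this set, and that $\sigma_k(b,t)=(\sigma_k(b),t)$ in the cone coordinates of $N_r$. They give (C2), because a fibre of $\sigma_k$ which misses $B_r$ is connected, and so lies in $T_r$ or misses it.

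\begin{definition}
A \emph{fibrewise $q$-truncation} of a locally trivial fibration of pairs $P\to S$ is a map of pairs $\phi:P'\to P$ such that $P'\to S$ is locally trivial and, for every $x\in S$,
\[\phi_x^*:H^n(P_x)\to H^n(P'_x)\]
is an isomorphism for $n\le q$ and has zero target for $n>q$.
\end{definition}

This is \cite[Definition 3.17]{AB}, dualized over $\QQ$. The fibres of $P'$ need not be compact.

\subsection{The inductive definition of the pair}

\begin{definition}
\label{def:pair}
Let $X$ have a conical structure. An \emph{intersection space pair} of perversity $\bar p$ is the last term $Z_d$ of a sequence of pairs with maps $\pi_r:Z_r\to U_{r+1}$, $1\le r\le d$, of the following kind. The first term is $Z_1=(U_2,\emptyset)$, with $\pi_1=\id$. For $r\ge2$, regard $P=\pi_{r-1}^{-1}(B_r)$ as a pair over $S_r$ through $\sigma_r\pi_{r-1}$. Then:
\begin{enumerate}
\item[(I1)] The map $P\to S_r$ is locally trivial. The pair $\pi_{r-1}^{-1}(N_r\setminus S_r)$ is identified over $S_r$ with $P\times[0,1)$, where $P=P\times\{0\}$, and $\pi_{r-1}$ extends continuously to $cP$ by the identity of $S_r$.
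\item[(I2)] For some fibrewise $\bar q(r)$-truncation $\phi:P'\to P$,
\[Z_r=\pi_{r-1}^{-1}(U_r\setminus T_r)\ \cup\ \bigl(P'\times[-1,1]\bigr)\ \cup\ (S_r,S_r),\]
where $(y,-1)$ is glued to $\phi(y)$ and $(y,1)$ to the image of $y$ in $S_r$.
\item[(I3)] Let $g:Z_r\setminus S_r\to Z_{r-1}$ be the inclusion on the first piece and $g(y,t)=(\phi(y),\max(t,0))$ on the second. The map $\pi_r$ equals $\pi_{r-1}g$ off $S_r$ and is the identity on $S_r$.
\end{enumerate}
\end{definition}

The pairs $(I^{\bar p}X,I^{\bar p}(X_{d-2}))$ of \cite[Definition 3.27]{AB} are of this form by definition. In the notation of \cite[Section 3.2]{AB}, take
\[Z_r=\bigl(I^{\bar p}_rX\setminus X_{d-r-1},\ I^{\bar p}_r(X_{d-2})\setminus X_{d-r-1}\bigr).\]
Condition (I1) is part of the data (i)--(iii) from which each step there starts. The two halves of $P'\times[-1,1]$ are the mapping cylinder of $\phi$ and the cone $cP'$ attached in that step. A step with $S_r=\emptyset$ changes nothing.

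\subsection{Saturated open sets}

\begin{definition}
An open set $V\subset U_r$ is \emph{saturated in $U_r$} if $V\cap N_k=\sigma_k^{-1}(V\cap S_k)$ for $2\le k<r$.
\end{definition}

\begin{lemma}
\label{lem:top}
Consider step $r$ of Definition~\ref{def:pair}, and write $S=S_r$.
\begin{enumerate}
\item Let $V$ be saturated in $U_{r+1}$. Then $V\setminus S$ is saturated in $U_r$, and over it $g$ is a homotopy equivalence of pairs.
\item Let $D\subset S$ be open and put $T_D=T_r\cap\sigma_r^{-1}(D)$. Then $T_D\setminus S$ is saturated in $U_r$, and over it $g$ is
\[\phi\times\id:P'_D\times(0,1)\to P_D\times(0,1).\]
Moreover $H^*(\pi_r^{-1}(T_D))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $V\setminus S$ is saturated because $S$ misses $N_k$ for $k<r$. Put $D=V\cap S$ and $M=\pi_{r-1}^{-1}(V\setminus T_r)$. Since $V\cap N_r=\sigma_r^{-1}(D)$, the map in question is
\[M\cup_\phi\bigl(P'_D\times[-1,1)\bigr)\longrightarrow M\cup\bigl(P_D\times[0,1)\bigr).\]
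Both pairs deformation retract along the intervals onto $M$, where $g$ is the identity.

(2) Saturation is (C2), and the formula for $g$ is (I3). Both members of the pair $\pi_r^{-1}(T_D)=(P'_D\times(0,1))\cup D$ deformation retract onto the set $D$ of vertices.
\end{proof}

\section{The axioms}
\label{sec:ax}

No conical structure is assumed in this section or the next.

\subsection{Sheaf theoretic preliminaries}

Direct images are derived. We write $D^b_{cc}$ for the triangulated subcategory of $D^+$ formed by the bounded complexes whose cohomology sheaves are locally constant of finite rank on each stratum. Let $i_r:U_r\to U_{r+1}$ and $j_r:S_r\to U_{r+1}$ be the inclusions. We use the following standard facts.
\begin{enumerate}
\item[(F1)] The functors $i_{r*}$ and $j_{r*}$ are fully faithful, and $i_r^*j_{r*}=0$. For every $E\in D^+(U_{r+1})$ the adjunction unit fits in a distinguished triangle $E\to i_{r*}i_r^*E\to j_{r*}C\to E[1]$, with $C=j_r^!E[1]$. See \cite[1.4.1]{BBD}.
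\item[(F2)] If $F\in D^b_{cc}(U_r)$, then $i_{r*}F\in D^b_{cc}(U_{r+1})$. At a point $x\in S_r$ with link $\Lambda$, one has $\cH^n(i_{r*}F)_x\cong\HH^n(\Lambda;F|_\Lambda)$. See \cite[V, \S3]{Bo}.
\item[(F3)] If the cohomology sheaves of $K\in D^+(Y\times(0,1))$ are locally constant on each $\{y\}\times(0,1)$, then restriction to $Y\times(t,1)$ is an isomorphism in hypercohomology for $0\le t<1$. See \cite[Proposition 2.7.8]{KS}.
\item[(F4)] For a pair $Z$, let $\cK_Z$ be the sheaf $\ker(\QQ_{Z^1}\to\QQ_{Z^2})$ on $Z^1$. Then $H^*(Z^1;\cK_Z)\cong H^*(Z)$, naturally for maps of pairs. See \cite[III.1]{Br}.
\end{enumerate}

\subsection{Intersection space complexes}

For a complex $E$ defined at least on $U_{k+1}$, the unit induces the \emph{attaching morphism} $\att_k:E|_{S_k}\to j_k^*i_{k*}(E|_{U_k})$.

\begin{definition}[{\cite[Section 6]{AB}}]
An \emph{intersection space complex} of perversity $\bar p$ on $U_r$ is an object $E\in D^b_{cc}(U_r)$ such that
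\begin{enumerate}
\item[$(a)$] $E|_{U_2}\cong\QQ_{U_2}$;
\item[$(b)$] $\cH^n(E)=0$ for $n\notin[0,d]$;
\end{enumerate}
and, for $2\le k<r$,
\begin{enumerate}
\item[$(c_k)$] $\cH^n(E|_{S_k})=0$ for $n\le\bar q(k)$;
\item[$(d_k)$] $\cH^n(\att_k)$ is an isomorphism for $n>\bar q(k)$.
\end{enumerate}
The \emph{Goresky--MacPherson axioms}, up to a shift, are obtained by taking instead the range $n>\bar p(k)$ in $(c_k)$ and the range $n\le\bar p(k)$ in $(d_k)$.
\end{definition}

\begin{lemma}
\label{lem:b}
In both sets of axioms, $(b)$ follows from the others.
\end{lemma}

\begin{proof}
We show by induction on $k$ that $E|_{S_k}$ has cohomology only in degrees $[0,k-1]$. In both cases $\cH^n(\att_k)$ is injective for all $n$. By (F2) it suffices to prove the same bound for $\HH^*(\Lambda;E|_\Lambda)$, where $\Lambda$ is a link of $S_k$.

The compact space $\Lambda$ is stratified by the manifolds $\Lambda\cap U_2$, of dimension $k-1$, and $\Lambda\cap S_l$, of dimension $k-1-l$, for $2\le l<k$. A sheaf on an $m$-manifold has no compactly supported cohomology above degree $m$. So, by $(a)$ and induction, the compactly supported hypercohomology of $E$ on each of these strata lies in degrees $[0,k-1]$. The exact sequences for an open subset and its complement give the bound for $\Lambda$.
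\end{proof}

\section{Extension across a stratum in the derived category}

\subsection{A gluing lemma}

Fix $r$ and write $i=i_r$, $j=j_r$, $S=S_r$ and $q=\bar q(r)$. Given $F\in D^b_{cc}(U_r)$, put $L=j^*i_*F$ and let $f:\tau_{\le q}L\to L$ be the canonical morphism.

Any morphism $\lambda:L\to C$ in $D^+(S)$ has an adjoint $\tilde\lambda:i_*F\to j_*C$. Define $E_\lambda$ by a distinguished triangle
\begin{equation}
\label{eq:E}
E_\lambda\xrightarrow{\ a\ }i_*F\xrightarrow{\ \tilde\lambda\ }j_*C\xrightarrow{[1]}.
\end{equation}
The morphism $i^*a$ identifies $i^*E_\lambda$ with $F$, and $a$ then becomes the adjunction unit. Hence applying $j^*$ gives a distinguished triangle
\begin{equation}
\label{eq:att}
j^*E_\lambda\xrightarrow{\att_r}L\xrightarrow{\ \lambda\ }C\xrightarrow{[1]}.
\end{equation}
If $C$ lies in $D^b_{cc}$, then so does $E_\lambda$, by (F2).

\begin{lemma}
\label{lem:glue}
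With this notation:
\begin{enumerate}
\item Every $E\in D^+(U_{r+1})$ with $i^*E\cong F$ is isomorphic to some $E_\lambda$.
\item Let $\lambda_1:L\to C_1$ and $\lambda_2:L\to C_2$. Then $E_{\lambda_1}\cong E_{\lambda_2}$ if and only if $\lambda_2=\alpha\circ\lambda_1\circ j^*\beta$ for an isomorphism $\alpha:C_1\to C_2$ and an automorphism $\beta$ of $i_*F$.
\item Suppose that $F$ is an intersection space complex. Then $E_\lambda$ is one if and only if $\lambda f:\tau_{\le q}L\to C$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The triangle in (F1) has the form \eqref{eq:E}.

(2) By adjunction, the equation says that the right square commutes in
\[\xymatrix{
E_{\lambda_1}\ar[r]\ar[d]_{\gamma}&i_*F\ar[r]^{\tilde\lambda_1}\ar[d]_{\beta^{-1}}&j_*C_1\ar[d]^{j_*\alpha}\\
E_{\lambda_2}\ar[r]&i_*F\ar[r]^{\tilde\lambda_2}&j_*C_2.}\]
A commutative square with invertible vertical arrows extends to an isomorphism of distinguished triangles. So $\alpha$ and $\beta$ give an isomorphism $\gamma$. Conversely, given an isomorphism $\gamma$, put $\beta^{-1}=i_*i^*\gamma$. The left square commutes by naturality of the unit. The resulting third isomorphism has the form $j_*\alpha$, since $j_*$ is fully faithful.

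(3) Axioms $(c_r)$ and $(d_r)$ make every $\cH^n(\att_r)$ injective, while invertibility of $\lambda f$ makes every $\cH^n(\lambda)$ surjective. Under either hypothesis, \eqref{eq:att} therefore gives short exact sequences
\[0\to\cH^n(j^*E_\lambda)\to\cH^n(L)\to\cH^n(C)\to0.\]
Given these sequences, both hypotheses say that the left term vanishes for $n\le q$ and the right term vanishes for $n>q$. So they are equivalent. When they hold, $C\cong\tau_{\le q}L$ lies in $D^b_{cc}$, and hence so does $E_\lambda$. The remaining axioms come from $F$ and Lemma~\ref{lem:b}.
\end{proof}

\subsection{Existence and classification}

The truncation triangle
\begin{equation}
\label{eq:trunc}
\tau_{\le q}L\xrightarrow{\ f\ }L\longrightarrow\tau_{>q}L\xrightarrow{\ \delta\ }(\tau_{\le q}L)[1]
\end{equation}
is \emph{split} if $f$ has a retraction, that is, a morphism $\lambda$ with $\lambda f=\id$. The next statement is \cite[Theorem 7.3]{AB}. There the triangle is written after applying $j_*$, which makes no difference because $j_*$ is exact and fully faithful.

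\begin{theorem}
\label{th:class}
Let $X$ be a topological pseudomanifold and $\bar p$ a perversity.
\begin{enumerate}
\item \textup{(Goresky--MacPherson \cite{GM}.)} Up to isomorphism, exactly one object of $D^b_{cc}(X)$ satisfies the Goresky--MacPherson axioms.
\item An intersection space complex $F$ on $U_r$ extends to one on $U_{r+1}$ if and only if \eqref{eq:trunc} is split. The assignment $\lambda\mapsto E_\lambda$ induces a bijection
\[\{\text{retractions of }f\}/\!\sim\ \longrightarrow\
\left\{\begin{array}{c}\text{intersection space complexes}\\ E\text{ on }U_{r+1}\text{ with }E|_{U_r}\cong F\end{array}\right\}\Big/\cong,\]
where $\lambda_1\sim\lambda_2$ means that $\lambda_2=\alpha\circ\lambda_1\circ j^*\beta$ for automorphisms $\alpha$ of $\tau_{\le q}L$ and $\beta$ of $i_*F$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Start from $\QQ_{U_2}$, and suppose that $F$ is the unique solution on $U_r$. The axioms along $S_r$ say that $\att_r$ identifies $j^*E_\lambda$ with $\tau_{\le\bar p(r)}L$. By \eqref{eq:att}, this means that $\lambda$ is the projection $L\to\tau_{>\bar p(r)}L$ followed by an isomorphism. By Lemma~\ref{lem:glue}(1),(2) and Lemma~\ref{lem:b}, there is exactly one solution on $U_{r+1}$.

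(2) By Lemma~\ref{lem:glue}(1),(3), the extensions are the objects $E_\lambda$ with $\lambda f$ invertible. By Lemma~\ref{lem:glue}(2), replacing $\lambda$ by the retraction $(\lambda f)^{-1}\lambda$ does not change the isomorphism class of $E_\lambda$. So the retractions map onto the isomorphism classes of extensions, which proves the existence criterion. The fibres of this map are the classes of $\sim$, again by Lemma~\ref{lem:glue}(2).
\end{proof}

\begin{remark}
Apply $\Hom(-,\tau_{\le q}L)$ to \eqref{eq:trunc}. The long exact sequence shows that a retraction exists exactly when $\delta\in\Ext^1(\tau_{>q}L,\tau_{\le q}L)$ vanishes, and that the retractions then form an affine space under $\Hom(\tau_{>q}L,\tau_{\le q}L)$. These are the obstruction groups of \cite{AB}.
\end{remark}

\section{The complex of an intersection space pair}
\label{sec:real}

Let $Z_1,\dots,Z_d$ be as in Definition~\ref{def:pair}, and put
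\[G_r=\pi_{r*}\cK_{Z_r}\in D^+(U_{r+1}).\]
By (F4), for every open set $V\subset U_{r+1}$,
\begin{equation}
\label{eq:G}
\HH^*(V;G_r)=H^*(\pi_r^{-1}(V)).
\end{equation}
The map $g$ of (I3) is a map of pairs over $U_r$. It induces a morphism $g^*:G_{r-1}\to i_r^*G_r$, which under \eqref{eq:G} is the usual pullback in cohomology.

\begin{theorem}
\label{th:real}
For $1\le r\le d$ there are an intersection space complex $IS_r$ of perversity $\bar p$ on $U_{r+1}$ and a morphism $\theta_r:IS_r\to G_r$ which induces an isomorphism
\[\HH^*(V;IS_r)\cong H^*(\pi_r^{-1}(V))\]
for every $V$ saturated in $U_{r+1}$. In particular, if $X$ has an intersection space pair $Z_d=(I^{\bar p}X,I^{\bar p}(X_{d-2}))$, then it has an intersection space complex $IS=IS_d$ with
\[\HH^*(X;IS)\cong H^*(I^{\bar p}X,I^{\bar p}(X_{d-2});\QQ).\]
\end{theorem}

\begin{proof}
Take $IS_1=G_1=\QQ_{U_2}$ and $\theta_1=\id$. For $r\ge2$, use the notation of Lemma~\ref{lem:glue} with $F=IS_{r-1}$.

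\smallskip
\textsc{The construction.} Put $u=g^*\circ\theta_{r-1}:F\to i^*G_r$. Let the lower row below be the triangle (F1) of $G_r$. Define $\lambda:L\to C$ by $\tilde\lambda=w\circ i_*u$, and put $IS_r=E_\lambda$. The right square commutes by definition, so some $\theta_r$ completes it to a morphism of triangles:
\begin{equation}
\label{eq:main}
\vcenter{\xymatrix{
IS_r\ar[r]^{a}\ar@{-->}[d]_{\theta_r}&i_*F\ar[r]^{\tilde\lambda}\ar[d]^{i_*u}&j_*C\ar@{=}[d]\ar[r]^-{[1]}&\\
G_r\ar[r]^-{\eta}&i_*i^*G_r\ar[r]^-{w}&j_*C\ar[r]^-{[1]}&}}
\end{equation}

\smallskip
\textsc{The cohomology.} Let $V$ be saturated in $U_{r+1}$. On $\HH^*(V;-)$, the morphism $i_*u$ induces
\[\HH^*(V\setminus S;F)\xrightarrow{\theta_{r-1}}H^*(\pi_{r-1}^{-1}(V\setminus S))\xrightarrow{\ g^*\ }H^*(\pi_r^{-1}(V\setminus S)).\]
Both arrows are isomorphisms, by Lemma~\ref{lem:top}(1) and the inductive hypothesis. By the five lemma, $\theta_r$ is an isomorphism on $\HH^*(V;-)$.

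\smallskip
\textsc{The axioms.} Let $x\in S$, and let $D\subset S$ be an open ball around $x$ over which $P$ and $P'$ are trivial. By Lemma~\ref{lem:top}(2), the map induced by $\tilde\lambda$ on $\HH^n(T_D;-)$ is
\begin{equation}
\label{eq:stalk}
\HH^n(T_D\setminus S;F)\xrightarrow{\theta_{r-1}}H^n(P_D)\xrightarrow{\ \phi^*\ }H^n(P'_D)\xrightarrow{\ w\ }\HH^n(D;C),
\end{equation}
where we have dropped the factors $(0,1)$. The same lemma shows that the outer arrows are isomorphisms: the first because $T_D\setminus S$ is saturated in $U_r$, and the last because $\HH^*(T_D;G_r)=0$. Restriction to the fibres over $x$ identifies the middle arrow with $\phi_x^*$.

Now let $D$ shrink to $x$. Since the links are compact, the sets $D\cup\bigl((B_r)_D\times(t,1)\bigr)$, for $0\le t<1$, form a basis of neighbourhoods of $x$. By (C1) and (F3), the hypercohomology of $i_*F$ on such a set does not depend on $t$, and for $t=0$ the set is $T_D$. Hence the direct limit of \eqref{eq:stalk} is the stalk map
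\[\cH^n(\lambda)_x:\cH^n(L)_x\to\cH^n(C)_x.\]
This map is thus isomorphic to $\phi_x^*$. It is bijective for $n\le q$ and has zero target for $n>q$. So $\lambda f$ is an isomorphism, and $IS_r$ is an intersection space complex by Lemma~\ref{lem:glue}(3).

This completes the induction. The last assertion is the case $r=d$, $V=X$.
\end{proof}

The proof also locates $IS_r$ in the classification: it corresponds to the retraction $(\lambda f)^{-1}\lambda$ determined by the fibrewise truncation $\phi$.

\begin{remark}
The construction of the pair determines $(IS_r,\theta_r)$ up to isomorphism. Indeed, let $\theta$ and $\theta'$ both complete \eqref{eq:main}, and let $s:j_*C[-1]\to IS_r$ be the morphism preceding $a$. Then $\theta s=\theta's$ is the morphism preceding $\eta$. So $\theta'-\theta=ha$ for some $h:i_*F\to G_r$, and $\eta ha=0$. As $i^*a$ is invertible, $i^*(\eta h)=0$, whence $\eta h=0$ by adjunction. Therefore $h=\theta sh'$ for some $h'$, and $\theta'=\theta\circ(\id+sh'a)$. The second factor is invertible because $as=0$.
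\end{remark}

\end{document}
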